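\documentclass[12pt]{amsart}
\usepackage[a4paper,hmargin=2cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SDP}{\mathrm{SDP}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Exactness threshold for random quadratic programs]{The exactness threshold of the semidefinite relaxation of a quadratic program with random constraints}
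\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We maximize an arbitrary quadratic form over the unit sphere of $\R^N$ under $m$ independent Gaussian quadratic constraints. We show that the semidefinite relaxation of this problem loses exactness at a sharp threshold in $m$, which is explicit in terms of the Stieltjes transform of the objective. For the nearest point on an intersection of random quadrics the threshold is $(6-4\sqrt2)N$. For the spherical Sherrington-Kirkpatrick Hamiltonian it is $N^{1/3}$ times the top gap of the Airy point process.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this article is the semidefinite relaxation of a quadratically constrained quadratic program (QCQP) with random constraints. We find the number of constraints at which the relaxation stops being exact. Below this number we compute the optimal value, and above it we prove that there is a gap between the program and its relaxation.

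Nonconvex QCQPs are NP-hard, and the standard approach to them is Shor's relaxation \cite{Sho87}. When the relaxation has a solution of rank one, it solves the original program and certifies the answer. Burer and Ye \cite{BY20} and Wang and K{\i}l{\i}n\c{c}-Karzan \cite{WK20} showed that this is typical for random programs with far fewer constraints than variables. Their results leave open how many constraints a random program can have before exactness is lost, and in particular whether this number can be proportional to the dimension. We settle this question for constraints drawn from the Gaussian orthogonal ensemble and an arbitrary objective.

Our starting point comes from spin glasses. Belius and Fr\"ober \cite{BF23} analyze the ground state of the spiked spherical Sherrington-Kirkpatrick (SK) model by fixing the overlap with the spike and introducing a Lagrange multiplier. This turns the maximum over the sphere into a scalar problem for a Stieltjes transform. It turns out that $m$ random quadratic constraints act like a single overlap constraint, and that exactness is decided by a competition between two such scalar problems.

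We now define the model. By a \emph{GOE matrix} we mean $W=(G+G^T)/\sqrt2$, where $G$ is an $N\times N$ matrix of independent standard Gaussians. Let $W_1,\dots,W_{m_1+m_2}$ be independent GOE matrices, where $m_1+m_2\ge1$. Write $\ip{A}{B}=\Tr AB$ and $\cX=\{X\succeq0:\Tr X=1\}$. Call $X\in\cX$ \emph{feasible} if
\begin{equation}\label{eq:constraints}
\ip{W_i}{X}=0\ \text{ for } i\le m_1,\qquad \ip{W_i}{X}\ge0\ \text{ for } i>m_1 .
\end{equation}
An inequality counts as half an equation, so we set $m=m_1+m_2/2$. For a deterministic symmetric matrix $C$ the program and its relaxation are
\begin{equation}\label{eq:programs}
\OPT=\max\{x\cdot Cx:\ |x|=1,\ xx^T\text{ feasible}\},\qquad
\SDP=\max\{\ip{C}{X}:\ X\text{ feasible}\},
\end{equation}
with $\max\emptyset=-\infty$. The relaxation is \emph{exact} if it has a maximizer of rank one.

Let $c_1>c_2\ge\dots\ge c_N$ be the eigenvalues of $C$, and let $e_1$ be a unit eigenvector for $c_1$. For $l>c_2$ put
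\[
S(l)=\sum_{i=2}^N\frac1{l-c_i},\qquad S_2(l)=-S'(l)=\sum_{i=2}^N\frac1{(l-c_i)^2},
\]
and define the \emph{critical number of constraints}
\begin{equation}\label{eq:mc}
m_c(C)=\sup_{c_2<l<c_1}\frac{2S(c_1)^2\,(c_1-l)}{S(l)+S(c_1)} .
\end{equation}

\begin{theorem}[Arbitrary objective]\label{thm:main}
For every $\eps\in(0,\frac12]$ there are $\delta>0$ and $n_0<\infty$ such that the following holds for all $N,m_1,m_2$ and all $C$ with $m_c(C)\ge n_0$.

\textbf{(a)} (Exactness) If $m\le(1-\eps)m_c(C)$, then with probability at least $1-\eps$ the relaxation has a unique maximizer, this maximizer has the form $x_*x_*^T$, and
\begin{equation}\label{eq:value}
\left|\OPT-c_1+\frac{m}{2S(c_1)}\right|\le\eps(c_1-c_2),\qquad
\left|(x_*\cdot e_1)^2-1+\frac{mS_2(c_1)}{2S(c_1)^2}\right|\le\eps .
\end{equation}

\textbf{(b)} (Gap) If $m\ge(1+\eps)m_c(C)$, then with probability at least $1-\eps$ the relaxation is not exact. If also $m\le5N/2$, then with probability at least $1-\eps$ the relaxation is feasible and
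\begin{equation}\label{eq:gap}
\SDP\ge\OPT+\delta\,\frac{m}{S(c_1)} .
\end{equation}
\end{theorem}

No limiting spectral distribution is assumed, and $m_c(C)$ may be arbitrarily small compared with $N$. The size of the threshold is governed by the \emph{effective dimension} of $C$:
\begin{equation}\label{eq:n}
n=(c_1-c_2)S(c_1)=\sum_{i=2}^N\frac{c_1-c_2}{c_1-c_i},\qquad \frac n3\le m_c(C)\le n .
\end{equation}
The upper bound holds because $S(l)\ge S(c_1)$ in \eqref{eq:mc}. The lower bound follows by taking $l=(c_1+c_2)/2$, for which $S(l)\le2S(c_1)$.

\medskip
The theorem also applies to inhomogeneous programs. Consider the point nearest to the origin on an intersection of $m$ random quadrics,
\begin{equation}\label{eq:nearest}
\min\{|z|^2:\ z\in\R^{N-1},\ (1,z)\cdot W_i(1,z)=0\text{ for } i\le m\}.
\end{equation}
Its relaxation minimizes $\Tr M-1$ over $M\succeq0$ with $M_{11}=1$ and $\ip{W_i}{M}=0$ for all $i$.

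\begin{corollary}[Nearest point]\label{cor:nearest}
Let $m/N\to\alpha$. If $\alpha<6-4\sqrt2\approx0.343$, then with probability tending to one the relaxation of \eqref{eq:nearest} has a unique minimizer, which has rank one, and \eqref{eq:nearest} converges in probability to $\alpha/(2-\alpha)$. If $\alpha>6-4\sqrt2$, then with probability tending to one it has no minimizer of rank one.
\end{corollary}

Our second theorem takes as objective the spherical SK Hamiltonian with a quadratic spike. Let $\chi_1>\chi_2$ be the two largest points of the GOE Airy point process.

\begin{theorem}[SK objective]\label{thm:sk}
Let $C=J/\sqrt N+\theta vv^T$, where $v$ is a unit vector and $J$ is a GOE matrix independent of the constraints.

\textbf{(a)} (With spike) Let $\theta>1$ and $m/N\to\alpha$, and put
\[
\alpha_c(\theta)=2\left(\sqrt2-\sqrt{1+\theta^{-2}}\right)^2 .
\]
The probability that the relaxation is exact tends to one if $\alpha<\alpha_c(\theta)$ and to zero if $\alpha>\alpha_c(\theta)$. In the first case $\OPT\to\theta+\theta^{-1}-\alpha\theta/2$ in probability.

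\textbf{(b)} (Without spike) If $\theta=0$ and $m/N^{1/3}\to\tau\in[0,\infty]$, then
\[
\PP(\text{the relaxation is exact})\longrightarrow\PP(\chi_1-\chi_2>\tau).
\]
\end{theorem}

We do not determine the width of the transition, or the value of $\OPT$ above the threshold. The proofs rely on the constraints being Gaussian.

\subsection{Exactness of semidefinite relaxations}
For deterministic data the rank bound of Barvinok and Pataki \cite{Bar95,Pat98} gives exactness in \eqref{eq:programs} when there is one constraint besides the sphere, and two constraints can already destroy it. The set of objectives for which the relaxation of a fixed variety is exact was studied in \cite{CHS20}, with nearest point problems as a main example.

The closest earlier results are those of \cite{BY20,WK20}. Burer and Ye prove exactness for a class of random QCQPs when the dimension exceeds a polynomial in the number of constraints. Wang and K{\i}l{\i}n\c{c}-Karzan prove it for a Gaussian nearest point problem, and for some semi-random programs, with a fixed number of constraints and $N\to\infty$. Their ensembles differ from ours, so Theorem \ref{thm:main} does not formally contain these results. Both give sufficient conditions only. To our knowledge, neither exactness for linearly many generic random quadratic constraints nor a matching converse was known. Related results include an integral formula for the rank distribution of a fully Gaussian semidefinite program \cite{AB15}, and exactness of the doubly nonnegative relaxation for random quadratic programs over the simplex \cite{Che26}.

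Gordon's comparison inequality \cite{Gor85} is a standard tool for computing the value of a random convex program \cite{Sto13,TOH15}. It has also been used to bound the solvability threshold of random polynomial systems \cite{MS23}. Exactness is a finer property than the value, since a solution can be arbitrarily close to rank one without having rank one.

\subsection{Sketch of proof}
For a unit vector $u$ with nonzero coordinates $u_i$ in the eigenbasis of $C$, and for $|u_1|\le|a|<1$, the identity of \cite[Lemma 3.1]{BF23} reads
\begin{equation}\label{eq:BF}
\max_{|x|=1,\ x\cdot u=a}x\cdot Cx=\inf_{l>c_1}\left\{l-\frac{a^2}{s_u(l)}\right\},\qquad s_u(l)=\sum_{i=1}^N\frac{u_i^2}{l-c_i}.
\end{equation}
For uniformly random $u$ one has $s_u\approx S/N$. Gaussian comparison and the Lagrange multiplier computation behind \eqref{eq:BF} give $\OPT\lesssim l-m/(2S(l))$ for $l\ge c_1$. This is \eqref{eq:BF} with $a^2=m/(2N)$.

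For the relaxation, the same comparison leads to the problem
\begin{equation}\label{eq:aux}
\min_{\eta\ge0}\max_{X\in\cX}\left\{\ip{C+\eta W}{X}-\eta\sqrt{2m}\,\|X\|_F\right\},
\end{equation}
which involves a single GOE matrix $W$. The inner maximizer has rank one precisely when the top spectral gap of $C+\eta W$ is at least $\eta\sqrt{2m}$. In the relevant range the two largest eigenvalues of $C+\eta W$ are close to
\[
c_1+\eta^2S(c_1)\qquad\text{and}\qquad\inf_{l>c_2}\{l+\eta^2S(l)\},
\]
so a second multiplier $l$ appears, this time inside the spectral gap of $C$. At the optimal value $\eta=\sqrt{m/2}/S(c_1)$ the gap condition becomes $m\le m_c(C)$.

The main difficulty is to pass from \eqref{eq:aux} to the rank of the true solution. We must show that the top eigenvalue of $C+\sum_iy_iW_i$ is simple at the optimal dual vector $y$, which depends on all the $W_i$. We do so by placing a test vector $v\perp e_1$ next to $y$ among the outer variables of Gordon's inequality. This bounds the spectral gap from below at all nearly optimal $y$ simultaneously.

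A second difficulty is that the eigenvalues of $C+\eta W$ are needed to precision $o(c_1-c_2)$, uniformly in $C$. For a fixed limiting spectrum the formulas above are known \cite{CDFF11}. We obtain the uniform version from a Lanczos-type construction based on Gaussian conditioning, in the spirit of \cite{Bol14}.

\subsection{Organization}
Section \ref{sec:prelim} collects facts about Gaussian processes. Section \ref{sec:reduction} reduces both programs to the matrix $C+\eta W$, and Section \ref{sec:leading} estimates the top of its spectrum. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Sections \ref{sec:exact} and \ref{sec:gap}. Section \ref{sec:examples} derives Corollary \ref{cor:nearest} and Theorem \ref{thm:sk}.

\subsection{Notation}
It suffices to prove Theorem \ref{thm:main} along an arbitrary sequence of instances with $m_c(C)\to\infty$, with $\delta$ depending only on $\eps$. Along such a sequence $n\to\infty$ and $N\to\infty$. All limits refer to this sequence, and ``w.h.p.'' means with probability tending to one. We write $X\le a+\OP(b)$ if $(X-a)_+/b$ is tight, and $X\le a+\oP(1)$ if $(X-a)_+\to0$ in probability, and similarly for lower bounds and equalities.

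By orthogonal invariance we take $C$ diagonal, so that $e_1,e_2,\dots$ is the standard basis. The theorem is unaffected by the substitution $C\mapsto aC+bI$ with $a>0$. The \emph{compression} of a matrix $A$ to a subspace $H$ is the operator $P_HAP_H$ on $H$, where $P_H$ is the orthogonal projection.

\section{Gaussian preliminaries}\label{sec:prelim}

Gordon's inequality \cite[Theorem 1.1]{Gor85} is the following statement. Let $X_{ab},Y_{ab}$ be centered Gaussian processes on a finite index set, with equal variances, such that
\[
\E X_{ab}X_{ab'}\le\E Y_{ab}Y_{ab'},\qquad \E X_{ab}X_{a'b'}\ge\E Y_{ab}Y_{a'b'}\quad\text{for }a\ne a' .
\]
Then for any deterministic $\psi_{ab}$, the variable $\min_a\max_b(X_{ab}+\psi_{ab})$ stochastically dominates $\min_a\max_b(Y_{ab}+\psi_{ab})$. By approximation this extends to continuous processes on compact sets. In the following consequence it is important that $w$ may depend on the outer variable.

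\begin{lemma}\label{lem:gordon}
Let $u=u(a)\in\R^p$, $w=w(a,b)\in\R^q$ and $\psi=\psi(a,b)\in\R$ be continuous functions of $a$ and $b$, which range over compact sets. Let $G\in\R^{p\times q}$, $g\in\R^q$ and $h\in\R^p$ have independent standard Gaussian entries. Then for all $t$
\[
\PP\left(\min_a\max_b\{u\cdot Gw+\psi\}<t\right)\le2\,\PP\left(\min_a\max_b\{|u|\,g\cdot w+|w|\,h\cdot u+\psi\}<t\right).
\]
\end{lemma}
\begin{proof}
Let $\gamma$ be an independent standard Gaussian, $X=u\cdot Gw+\gamma|u||w|$ and $Y=|u|\,g\cdot w+|w|\,h\cdot u$. For two index pairs,
\[
\E XX'-\E YY'=(|u||u'|-u\cdot u')(|w||w'|-w\cdot w').
\]
This is nonnegative and vanishes if $a=a'$, so Gordon's inequality applies. On the event $\gamma\le0$, which has probability $\frac12$ and is independent of $G$, we have $X\le u\cdot Gw$.
\end{proof}

If $W$ is a GOE matrix, then $W/\sqrt2$ is a standard Gaussian vector in the space of symmetric matrices with the Frobenius norm.

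\begin{lemma}\label{lem:slepian}
Let $T$ be a compact set of unit vectors, $\psi$ a continuous function on $T$, and $\eta\ge0$. Then $Z=\max_{x\in T}\{\psi(x)+\eta\,x\cdot Wx\}$ has variance at most $2\eta^2$, and for a standard Gaussian vector $g$
\[
\E Z\le\E\max_{x\in T}\{\psi(x)+2\eta\,g\cdot x\}.
\]
\end{lemma}
\begin{proof}
The variance bound is the Gaussian Poincar\'e inequality. The process $x\cdot Wx+\sqrt2\gamma$ has covariance $2(x\cdot x')^2+2$. This is at least the covariance $4\,x\cdot x'$ of $2g\cdot x$, with equality for $x=x'$. Apply Gordon's inequality with a single outer index.
\end{proof}

Finally we record a consequence of orthogonal invariance. For a unit vector $e$,
\begin{equation}\label{eq:conditioning}
\begin{gathered}
e\cdot We,\quad P_{e^\perp}We\quad\text{and the compression of $W$ to $e^\perp$ are independent,}\\
\text{and are $\mathcal N(0,2)$, standard Gaussian on $e^\perp$ and GOE on $e^\perp$ respectively.}
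\end{gathered}
\end{equation}

\section{Reduction to a single random matrix}\label{sec:reduction}

The Lagrange multipliers for \eqref{eq:constraints} range over the cone $\cY=\R^{m_1}\times[0,\infty)^{m_2}$. Put $\cY_r=\{y\in\cY:|y|\le r\}$ and $W(y)=\sum_iy_iW_i$. A matrix $X\in\cX$ is feasible if and only if $\ip{W(y)}{X}\ge0$ for all $y\in\cY$.

Let $\lambda(y)$ be the largest eigenvalue of $C+W(y)$, and let $\lambda^\perp(y)$ be the largest eigenvalue of its compression to $e_1^\perp$. Define $\Lambda(\eta)$ and $\Lambda^\perp(\eta)$ in the same way from $C+\eta W$. By interlacing, $\lambda^\perp$ and $\Lambda^\perp$ are upper bounds for the second eigenvalues. By the minimax theorem
\begin{equation}\label{eq:minimax}
\min_{y\in\cY_r}\lambda(y)=\max_{X\in\cX}\min_{y\in\cY_r}\ip{C+W(y)}{X}.
\end{equation}

Let $h\in\R^{m_1+m_2}$ be standard Gaussian and independent of $W$, and put
\[
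\rho=\max\{-h\cdot y:\ y\in\cY,\ |y|=1\}.
\]
Then $\rho_+^2=\sum_{i\le m_1}h_i^2+\sum_{i>m_1}\min(h_i,0)^2$ has mean $m$ and variance $O(m)$. Since also $\rho\ge-h_1$,
\begin{equation}\label{eq:rho}
\rho=\sqrt m+\OP(1),\qquad\rho_+=\sqrt m+\OP(1).
\end{equation}
Lemma \ref{lem:gordon}, with either $y$ or $\sqrt2M$ in the role of $u$, replaces the bilinear process $\ip{W(y)}{M}$ by
\begin{equation}\label{eq:comparison}
|y|\,\ip{W}{M}+\sqrt2\,\|M\|_F\;h\cdot y .
\end{equation}

\begin{lemma}[Upper bounds]\label{lem:upper}
For $0<\eta\le r$ and $t\in\R$,
\begin{align}
\PP(\OPT>t)&\le2\,\PP\big(\Lambda(\eta)-\sqrt2\eta\rho>t\big),\label{eq:upperOPT}\\
\PP\Big(\min_{y\in\cY_r}\lambda(y)>t\Big)&\le2\,\PP\big(\max\{\Lambda(\eta)-\sqrt2\eta\rho,\ \Lambda^\perp(\eta)\}>t\big).\label{eq:upperSDP}
\end{align}
The bound \eqref{eq:upperOPT} holds for every symmetric $C$.
\end{lemma}
\begin{proof}
Let $\mathcal K\subset\cX$ be compact. Apply Lemma \ref{lem:gordon} to the negative of $\max_{X\in\mathcal K}\min_{y\in\cY_r}\ip{C+W(y)}{X}$, with $X$ as the outer variable. In \eqref{eq:comparison} choose $y$ of length $\eta$ with $h\cdot y=-\eta\rho$. This gives
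\[
\PP\Big(\max_{X\in\mathcal K}\min_{y\in\cY_r}\ip{C+W(y)}{X}>t\Big)\le2\,\PP\Big(\max_{X\in\mathcal K}\big\{\ip{C+\eta W}{X}-\sqrt2\eta\rho\|X\|_F\big\}>t\Big).
\]
If $\mathcal K$ is the set of rank one matrices in $\cX$, the max-min on the left is at least $\OPT$, and $\|X\|_F=1$ on the right. This proves \eqref{eq:upperOPT}.

For \eqref{eq:upperSDP} take $\mathcal K=\cX$ and use \eqref{eq:minimax}. If $\rho<0$, use $\|X\|_F\le1$. If $\rho\ge0$, use $\|X\|_F\ge v\cdot Xv$ for a top unit eigenvector $v$ of $C+\eta W$. The maximum on the right is then at most the largest eigenvalue of $C+\eta W-\sqrt2\eta\rho\,vv^T$.
\end{proof}

Part (a) of the next lemma is the step that detects the rank.

\begin{lemma}[Lower bounds]\label{lem:lower}
Let $t\in\R$.

\textbf{(a)} For $\kappa\ge0$ and a compact interval $I\subset[0,\infty)$,
\begin{multline*}
\PP\Big(\min_{y\in\cY,\,|y|\in I}\big\{(1+\kappa)\lambda(y)-\kappa\lambda^\perp(y)\big\}<t\Big)\\
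\le2\,\PP\Big(\min_{\eta\in I}\big\{(1+\kappa)\Lambda(\eta)-\kappa\Lambda^\perp(\eta)-\sqrt2(1+\kappa+\kappa^2)\eta\rho_+\big\}<t\Big).
\end{multline*}

\textbf{(b)} Let $\mathcal E_t$ be the event that some $X\in\cX$ satisfies $\ip WX\ge\sqrt2\rho_+\|X\|_F$ and $\ip CX\ge t$. Then $\PP(\SDP<t)\le2\,\PP(\mathcal E_t^c)$.
\end{lemma}
\begin{proof}
(a) For unit vectors $x$ and $v$ put $M=(1+\kappa)xx^T-\kappa vv^T$. Then
\[
(1+\kappa)\lambda(y)-\kappa\lambda^\perp(y)=\min_{v\perp e_1}\max_x\ip{C+W(y)}{M}.
\]
Apply Lemma \ref{lem:gordon} with $a=(y,v)$, $b=x$, $u=y$, $w=\sqrt2M$ and $\psi=\ip CM$. We have $\|M\|_F^2\le(1+\kappa)^2+\kappa^2\le(1+\kappa+\kappa^2)^2$ and $h\cdot y\ge-\rho_+|y|$. So for $\eta=|y|$ the comparison process is at least
\[
\ip{C+\eta W}{M}-\sqrt2(1+\kappa+\kappa^2)\eta\rho_+ .
\]
Maximizing over $x$ and minimizing over $v$ gives the claim.

(b) Apply Lemma \ref{lem:gordon} with $a=y\in\cY_r$ and $b=X\in\cX$. For the matrix $X$ provided by $\mathcal E_t$, the expression \eqref{eq:comparison} with $M=X$ is nonnegative for every $y\in\cY$. Hence $\PP(\min_{\cY_r}\lambda<t)\le2\,\PP(\mathcal E_t^c)$ for every $r$.

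The inner minimum in \eqref{eq:minimax} equals $\ip CX-r\phi(X)$, where $\phi\ge0$ is continuous and vanishes exactly on the feasible set. By compactness of $\cX$, the quantity \eqref{eq:minimax} therefore decreases to $\SDP$ as $r\to\infty$.
\end{proof}

\section{Leading order behavior of the top eigenvalues}\label{sec:leading}

\subsection{Upper bounds from a Lagrange multiplier}

\begin{lemma}\label{lem:lagrange}
For $\eta>0$ and $l>c_2$ it holds that $\Lambda^\perp(\eta)\le l+\eta^2S(l)+\OP(\eta)$. If $l\ge c_1$, the same bound holds for $\Lambda(\eta)$. The errors are uniform in all parameters.
\end{lemma}
\begin{proof}
Use $l$ as a multiplier for the constraint $|x|=1$, as in the proof of \eqref{eq:BF}. For every unit vector $x$,
\begin{align*}
x\cdot Cx+2\eta\,g\cdot x&=l+\sum_{i=1}^N\big(2\eta g_ix_i-(l-c_i)x_i^2\big)\\
&\le l+\eta^2\sum_{i=2}^N\frac{g_i^2}{l-c_i}+\big(2\eta g_1x_1-(l-c_1)x_1^2\big).
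\end{align*}
The last bracket vanishes for $x\perp e_1$, and it is at most $2\eta|g_1|$ if $l\ge c_1$. Take expectations, and apply Lemma \ref{lem:slepian} and Chebyshev's inequality.
\end{proof}

Choosing $\eta=\sqrt{m/2}/S(l)$ in \eqref{eq:upperOPT} and using \eqref{eq:rho} gives the analogue of \eqref{eq:BF}.

\begin{corollary}\label{cor:slice}
For $l\ge c_1$ it holds that
\[
\OPT\le l-\frac{m}{2S(l)}+\OP\left(\frac{\sqrt m}{S(l)}\right).
\]
\end{corollary}

\subsection{Lower bounds from test vectors}
From now on we shift $C$ so that $c_1=0$, and write $d_i=-c_i$. Thus $0=d_1<d_2\le\dots\le d_N$ and $S(l)=\sum_{i\ge2}(l+d_i)^{-1}$.

\begin{proposition}\label{prop:test}
For $a=1,2$ let $\eta_a>0$ and $l_a>-d_2$. Assume that $\eta_a\to0$, that $d_2$, $|l_a|$, $(l_a+d_2)^{-1}$ and $\eta_a^2S(l_a)$ are bounded, and that
\[
p_a:=\eta_a^2S_2(l_a)\le1 .
\]
Then for every $\zeta>0$ there are w.h.p.\ orthonormal vectors $v_1,v_2$ such that, up to errors of at most $\zeta$,
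\begin{equation}\label{eq:test}
\eta_a\,v_a\cdot Wv_a\approx2\eta_a^2S(l_a),\qquad
v_a\cdot Cv_a\approx-\eta_a^2S(l_a)-(1-p_a)d_a+p_al_a .
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $K\ge1$. We first construct $v_1$, and drop the index $a$ from $\eta,l,p$. Let $A=lI-C$, which is positive definite on $e_1^\perp$. Start from $x_0=e_1$ and $H_0=\{e_1,e_2\}^\perp$. Given $x_k$ and $H_k$, let $R_k$ be $\eta$ times the inverse of the compression of $A$ to $H_k$, extended by zero to $H_k^\perp$. For $k<K$ put
\[
x_{k+1}=R_kWx_k\in H_k,\qquad H_{k+1}=H_k\cap x_{k+1}^\perp .
\]
The vectors $x_k$ are orthogonal and almost surely nonzero.

Let $\mathcal F_k$ be generated by $Wx_0,\dots,Wx_{k-1}$, so that $x_k,H_k,R_k$ are $\mathcal F_k$-measurable. By \eqref{eq:conditioning} and induction, the compression of $W$ to $\{x_0,\dots,x_{k-1}\}^\perp$ is GOE given $\mathcal F_k$. Hence, given $\mathcal F_k$, the variable $x_k\cdot Wx_k/|x_k|^2$ is $\mathcal N(0,2)$, and $g_k=P_{H_k}Wx_k/|x_k|$ is standard Gaussian on $H_k$. Note that $x_{k+1}=|x_k|R_kg_k$.

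The space $H_k$ has bounded codimension in $e_1^\perp$, so interlacing gives
\begin{equation}\label{eq:interlace}
\|R_k\|=O(\eta),\qquad\Tr R_k=\eta S(l)+O(\eta),\qquad\Tr R_k^2=p+O(\eta^2).
\end{equation}
We also have $R_kAR_k=\eta R_k$. Moreover $R_k\preceq R_j$ for $j\le k$, because
\[
z\cdot R_kz=\eta\max_{w\in H_k}\{2z\cdot w-w\cdot Aw\}.
\]

\emph{Main terms.} Given $\mathcal F_k$, the variances of $g_k\cdot R_k^2g_k$ and $\eta\,g_k\cdot R_kg_k$ are $2\Tr R_k^4$ and $2\eta^2\Tr R_k^2$. Both are $O(\eta^2)$. By \eqref{eq:interlace} and induction, $|x_k|^2=p^k+\oP(1)$ and
\[
x_{k+1}\cdot Ax_{k+1}=\eta\,x_{k+1}\cdot Wx_k=|x_k|^2\,\eta\,g_k\cdot R_kg_k=p^k\eta^2S(l)+\oP(1).
\]

\emph{Remaining terms.} First, $\eta\,x_k\cdot Wx_k=\oP(1)$. Next, $x_0\cdot Ax_{k+1}=0$, since $x_0$ is an eigenvector of $A$. For $1\le j\le k$ the variable $x_j\cdot Ax_{k+1}$ is a centered Gaussian given $\mathcal F_k$, with variance
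\[
|x_k|^2|R_kAx_j|^2\le|x_k|^2\,\|R_kAR_k\|\;x_j\cdot Ax_j=\OP(\eta^2).
\]
For $j<k$ the variable $\eta\,x_j\cdot Wx_{k+1}=\eta|x_j||x_k|\,g_j\cdot R_kg_k$ is also a centered Gaussian given $\mathcal F_k$. Its variance is
\[
\eta^2|x_j|^2|x_k|^2|R_kg_j|^2\le\eta^2|x_j|^2|x_k|^2\,\|R_k\|\;g_j\cdot R_jg_j=\OP(\eta^2).
\]
So all these terms are $\oP(1)$.

\emph{Conclusion.} Put $x=x_0+\dots+x_K$ and $\Sigma_k=1+p+\dots+p^k$. Up to errors $\oP(1)$ we have shown that
\[
|x|^2=\Sigma_K,\qquad\eta\,x\cdot Wx=2\eta^2S(l)\Sigma_{K-1},\qquad x\cdot Ax=l+d_a+\eta^2S(l)\Sigma_{K-1}.
\]
Since $p\le1$ we have $p^K/\Sigma_K\le1/K$. Therefore $\Sigma_{K-1}/\Sigma_K=1+O(1/K)$ and $1/\Sigma_K=1-p+O(1/K)$. It follows that $v_1=x/|x|$ satisfies \eqref{eq:test} with errors $O(1/K)+\oP(1)$.

To construct $v_2$, condition on $Wx_0,\dots,Wx_K$. The compression of $W$ to $\{x_0,\dots,x_K\}^\perp$ is GOE, and this space contains $e_2$ and $H_K$. Repeat the construction with parameters $\eta_2,l_2$, starting from the vector $e_2$ and the space $H_K$. The estimates used only that the starting vector is an eigenvector of $C$ and that the codimensions are bounded, so they apply again. The resulting $v_2$ is orthogonal to $v_1$. Finally take $K$ large.
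\end{proof}

In most of what follows we also scale $C$ so that $d_2=1$. Then $S(0)=n$, and we put
\begin{equation}\label{eq:units}
s(l)=\frac{S(l)}n,\qquad\mu=\frac mn,\qquad\mu_c=\frac{m_c(C)}n=\sup_{-1<l<0}\frac{2|l|}{1+s(l)}\in[\tfrac13,1].
\end{equation}
Since $d_i\ge1$ for $i\ge2$,
\begin{equation}\label{eq:sbounds}
S_2(0)\le n,\qquad1\le s(l)\le\frac1{1+l}\quad\text{for }-1<l\le0 .
\end{equation}

\begin{corollary}\label{cor:uniform}
Let $d_2=1$, and let $l\in(-1,0)$ be such that $s(l)$ is bounded. Then uniformly in $t\in[0,1]$
\[
\Lambda(t/\sqrt n)\ge t^2-\oP(1),\qquad\Lambda^\perp(t/\sqrt n)\le l+t^2s(l)+\oP(1).
\]
\end{corollary}
\begin{proof}
For fixed $t_0\in(0,1]$ apply Proposition \ref{prop:test} with $\eta_a=t_0/\sqrt n$ and $l_a=0$. This is allowed because $p_a\le t_0^2$ by \eqref{eq:sbounds}. Testing with $v_1$ gives, for all $t\in[0,1]$ at once,
\[
\Lambda(t/\sqrt n)\ge2tt_0-t_0^2-\oP(1)=t^2-(t-t_0)^2-\oP(1).
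\]
Letting $t_0$ run through a fine finite grid proves the first bound. The second holds on any finite grid by Lemma \ref{lem:lagrange}, and it extends to $[0,1]$ because $\Lambda^\perp$ is convex.
\end{proof}

\section{Exactness below the threshold}\label{sec:exact}

\begin{proof}[Proof of Theorem \ref{thm:main} (a)]
We use the normalization \eqref{eq:units}, so that $\mu\le(1-\eps)\mu_c\le1$. Put $t_*=\sqrt{\mu/2}\le1/\sqrt2$ and $r=1/\sqrt n$. By \eqref{eq:rho}, both $\sqrt2r\rho$ and $\sqrt2r\rho_+$ equal $2t_*+\oP(1)$.

\emph{Step 1: the second multiplier.} Choose $l_0\in(-1,0)$ with $2|l_0|/(1+s(l_0))\ge(1-\eps/4)\mu_c$, and put $l=(1-\eps/4)l_0$ and $s=s(l)$. Since $s\le s(l_0)$,
\[
\frac{2|l|}{1+s}\ge(1-\eps/2)\mu_c\ge\mu+\frac\eps6 .
\]
Together with \eqref{eq:sbounds} this gives
\begin{equation}\label{eq:margin}
1\le s\le\frac4\eps,\qquad|l|-t_*^2(1+s)\ge\frac\eps6 .
\end{equation}

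\emph{Step 2: the dual optimum.} Let $y_*$ minimize $\lambda$ over $\cY_r$. Take $\eta=t_*r$ in \eqref{eq:upperSDP}. By Lemma \ref{lem:lagrange} and \eqref{eq:margin},
\[
\Lambda(\eta)-\sqrt2\eta\rho\le-t_*^2+\oP(1),\qquad\Lambda^\perp(\eta)\le l+t_*^2s+\oP(1)\le-t_*^2+\oP(1).
\]
Hence $\lambda(y_*)\le-t_*^2+\oP(1)$. Lemma \ref{lem:lower} (a) with $\kappa=0$ and $I=[0,r]$, combined with Corollary \ref{cor:uniform}, gives the matching lower bound, because $\min_t\{t^2-2tt_*\}=-t_*^2$. Thus
\begin{equation}\label{eq:dualvalue}
\lambda(y_*)=-t_*^2+\oP(1).
\end{equation}
The same lemma with $I=\{r\}$ shows that $\lambda(y)\ge-t_*^2+(1-t_*)^2-\oP(1)$ uniformly over $y\in\cY$ with $|y|=r$. So $|y_*|<r$ w.h.p.

\emph{Step 3: the spectral gap.} Let $\kappa>0$ be small in terms of $\eps$. By Lemma \ref{lem:lower} (a) with $I=[0,r]$ and Corollary \ref{cor:uniform},
\begin{align*}
(1+\kappa)\lambda(y_*)-\kappa\lambda^\perp(y_*)
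&\ge\min_{t\ge0}\left\{(1+\kappa-\kappa s)t^2-2(1+\kappa+\kappa^2)t_*t\right\}+\kappa|l|-\oP(1)\\
&=-\frac{t_*^2(1+\kappa+\kappa^2)^2}{1+\kappa-\kappa s}+\kappa|l|-\oP(1)\\
&=-t_*^2+\kappa\big(|l|-t_*^2(1+s)\big)+O(\kappa^2)-\oP(1).
\end{align*}
The constant in $O(\kappa^2)$ depends only on $\eps$. Subtract \eqref{eq:dualvalue}, divide by $\kappa$ and use \eqref{eq:margin}. For a small enough fixed $\kappa$ we obtain
\[
\lambda(y_*)-\lambda^\perp(y_*)\ge\frac{\eps}{12}\qquad\text{w.h.p.}
\]
In particular the top eigenvalue of $C+W(y_*)$ is simple. Let $x_*$ be a corresponding unit eigenvector.

\emph{Step 4: exactness.} The function $\lambda$ is differentiable at $y_*$, with $\partial_i\lambda(y_*)=x_*\cdot W_ix_*$. Since $|y_*|<r$, the point $y_*$ is a local minimizer of $\lambda$ on $\cY$. The first-order conditions say that $x_*x_*^T$ satisfies \eqref{eq:constraints} and that $x_*\cdot W(y_*)x_*=0$. Hence $x_*\cdot Cx_*=\lambda(y_*)$. Every feasible $X$ satisfies
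\[
\ip CX\le\ip{C+W(y_*)}{X}\le\lambda(y_*),
\]
and the second inequality is strict unless $X=x_*x_*^T$. So $x_*x_*^T$ is the unique maximizer, and $\OPT=\SDP=\lambda(y_*)$. Since $t_*^2=m/(2S(0))$, the first estimate in \eqref{eq:value} is \eqref{eq:dualvalue}.

\emph{Step 5: the overlap.} For fixed $|b|\le\frac12$ the matrix $C+be_1e_1^T$ has top eigenvalue $b$ and the same function $S$ as $C$. Apply Corollary \ref{cor:slice} to it with $l=b$. Since $x_*$ is feasible,
\[
-\frac\mu2+b\,(x_*\cdot e_1)^2\le b-\frac{\mu}{2s(b)}+\oP(1)=-\frac\mu2+b\left(1-\frac{\mu S_2(0)}{2n}\right)+O(b^2)+\oP(1).
\]
Here we used that $1/s$, $s'$ and $s''$ are bounded on $[-\frac12,\frac12]$ by absolute constants. Taking $b$ small, with either sign, proves the second estimate in \eqref{eq:value}.
\end{proof}

\section{The gap above the threshold}\label{sec:gap}

We now use Proposition \ref{prop:test} to build a matrix of rank two for Lemma \ref{lem:lower} (b), whose value exceeds the bound of Corollary \ref{cor:slice}. There are three ranges of $m$. By passing to subsequences we may treat them separately.

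\begin{lemma}[Near the threshold]\label{lem:near}
If $(1+\eps)m_c(C)\le m\le3n/2$, then w.h.p.\ the relaxation is feasible and \eqref{eq:gap} holds with some $\delta=\delta(\eps)>0$.
\end{lemma}
\begin{proof}
Use the normalization \eqref{eq:units}. Put $t_*=\sqrt{\mu/2}$ and $\eta=t_*/\sqrt n$, so that $\frac16\le t_*^2\le\frac34$. Corollary \ref{cor:slice} with $l=0$ gives
\begin{equation}\label{eq:OPTnear}
\OPT\le-t_*^2+\oP(1).
\end{equation}

Let $l$ be the smallest number in $[-1+\eps/9,\infty)$ with $p:=\eta^2S_2(l)\le1$. Then $l<0$, because $\eta^2S_2(0)\le\frac34$. Either $p=1$ or $1+l=\eps/9$, so $(1-p)(1+l)\le\eps/9$. Write $s=s(l)\in[1,9/\eps]$. The definition of $\mu_c$ gives $|l|\le\mu_c(1+s)/2\le t_*^2(1+s)/(1+\eps)$. Therefore
\begin{equation}\label{eq:E}
E:=l+t_*^2s-(1-p)(1+l)\ge-t_*^2+\frac{\eps}{1+\eps}\,t_*^2(1+s)-\frac\eps9\ge-t_*^2+\frac\eps9 .
\end{equation}

Let $\tau\in(0,\frac12)$ be small in terms of $\eps$, and define $t_1$ by
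\begin{equation}\label{eq:t1}
(1-\tau)t_1+\tau t_*s=t_*(1-\tau+2\tau^2).
\end{equation}
Then $t_1=t_*+O(\tau)$ and $t_*/2\le t_1\le t_*$. Here and below, implied constants depend only on $\eps$. Apply Proposition \ref{prop:test} with $(\eta_1,l_1)=(t_1/\sqrt n,0)$ and $(\eta_2,l_2)=(\eta,l)$. With errors $O(\zeta)$,
\begin{align*}
\eta\,v_1\cdot Wv_1&\approx2t_*t_1,& v_1\cdot(C+\eta W)v_1&\approx t_*^2-(t_1-t_*)^2,\\
\eta\,v_2\cdot Wv_2&\approx2t_*^2s,& v_2\cdot(C+\eta W)v_2&\approx E .
\end{align*}

Let $X=(1-\tau)v_1v_1^T+\tau v_2v_2^T$ and take $\zeta=\tau^3$. By \eqref{eq:t1} and \eqref{eq:rho},
\[
\eta\ip WX=2t_*^2(1-\tau+2\tau^2)+O(\tau^3),\qquad\sqrt2\eta\rho_+\|X\|_F\le2t_*^2(1-\tau+\tau^2)+\oP(1).
\]
So for small $\tau$ we have $\ip WX\ge\sqrt2\rho_+\|X\|_F$ w.h.p. Moreover, by \eqref{eq:E},
\[
\ip CX=\ip{C+\eta W}{X}-\eta\ip WX=-(1-\tau)t_*^2+\tau E+O(\tau^2)\ge-t_*^2+\frac{\tau\eps}9-O(\tau^2).
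\]
Fix $\tau$ small enough. Lemma \ref{lem:lower} (b) then gives $\SDP\ge-t_*^2+\tau\eps/10$ w.h.p. Comparing with \eqref{eq:OPTnear} proves the claim, since $m/S(0)=\mu\le\frac32$.
\end{proof}

For larger $m$ the gap $d_2$ is no longer the relevant scale, and we normalize differently.

\begin{lemma}[Far from the threshold]\label{lem:far}
If $3n/2\le m\le5N/2$, then w.h.p.\ the relaxation is feasible and \eqref{eq:gap} holds with $\delta=1/200$.
\end{lemma}
\begin{proof}
The function $lS(l)$ increases from $0$ to $N-1$ on $[0,\infty)$. Define $l_0>0$ by $l_0S(l_0)=m/200$. Let $l$ be the smallest number in $[l_0,\infty)$ with
\[
p:=\frac{3m\,S_2(l)}{8\,S(l)^2}\le1 .
\]
It exists for large $N$, because this ratio tends to $3m/(8(N-1))<1$ as $l\to\infty$. Either $l=l_0$ or $p=1$.

These definitions are compatible with scaling, so we may scale $C$ to make $S(l)=m/2$. Put $\eta=\sqrt{2/m}$. Then $\eta\to0$, $\eta^2S(l)=1$ and $p=\frac34\eta^2S_2(l)$. We record three bounds. From $d_2S(l)\le d_2S(0)=n\le2m/3$ we get $d_2\le\frac43$. From $lS(l)\ge m/200$ we get $l\ge\frac1{100}$, with equality if $l=l_0$. If $p=1$, then $l=\frac34\eta^2\,lS_2(l)\le\frac34\eta^2S(l)=\frac34$.

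Corollary \ref{cor:slice} gives $\OPT\le l-1+\oP(1)$. Apply Proposition \ref{prop:test} with $\eta_a=\frac{\sqrt3}2\eta$ and $l_a=l$ for both $a$, and let $X=\frac56v_1v_1^T+\frac16v_2v_2^T$. Then
\[
\eta\ip WX=2\sqrt{3/4}+O(\zeta),\qquad\sqrt2\eta\rho_+\|X\|_F=2\sqrt{13/18}+\oP(1).
\]
For small $\zeta$ the first quantity is w.h.p.\ the larger one. Also
\[
\ip CX=-\tfrac34-\tfrac16(1-p)d_2+pl+O(\zeta).
\]
By Lemma \ref{lem:lower} (b) the relaxation is w.h.p.\ feasible, and
\[
\SDP-\OPT\ge\tfrac14-(1-p)\big(l+\tfrac16d_2\big)-O(\zeta)-\oP(1).
\]
The second term vanishes if $p=1$. Otherwise $l=\frac1{100}$, and it is at most $\frac1{100}+\frac29$. In both cases $\SDP-\OPT\ge\frac1{100}$ w.h.p.\ for small $\zeta$. Since $m/S(0)\le m/S(l)=2$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
For $m\le5N/2$ the claim follows from Lemmas \ref{lem:near} and \ref{lem:far}, since \eqref{eq:gap} excludes a maximizer of rank one.

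For $m>5N/2$ apply \eqref{eq:upperOPT} to the zero objective, with $\eta=1$ and $t=-1$. The probability that a feasible matrix of rank one exists is at most $2\,\PP(\lambda_{\max}(W)-\sqrt2\rho>-1)$. This tends to zero, because $\lambda_{\max}(W)\le2\sqrt N+\OP(1)$ by Lemma \ref{lem:slepian}, while $\sqrt2\rho\ge\sqrt{5N}-\OP(1)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor:nearest}]
Let $C=e_1e_1^T$. The map $M\mapsto X=M/\Tr M$ is a rank-preserving bijection from the feasible set of the relaxation of \eqref{eq:nearest} onto the set of feasible $X$ with $X_{11}>0$. It satisfies $\Tr M=1/\ip CX$. So the optimizers of the two relaxations correspond when $\SDP>0$, and otherwise the relaxation of \eqref{eq:nearest} is infeasible.

Here $S(l)=(N-1)/l$, and therefore
\[
\frac{m_c(C)}{N-1}=\max_{0<l<1}\frac{2l(1-l)}{1+l}=6-4\sqrt2,
\]
with maximizer $l=\sqrt2-1$. Now apply Theorem \ref{thm:main}. Below the threshold $\OPT\to1-\alpha/2>0$, so \eqref{eq:nearest} equals $1/\OPT-1\to\alpha/(2-\alpha)$.
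\end{proof}

Theorem \ref{thm:main} is uniform in $C$, so it can be applied conditionally on $J$. To prove Theorem \ref{thm:sk} it remains to find the asymptotics of $m_c(C)$. Let $s_{\rm sc}$ be the Stieltjes transform of the semicircle law on $[-2,2]$, which satisfies $s_{\rm sc}(w+w^{-1})=w^{-1}$ for $w\ge1$.

\begin{proof}[Proof of Theorem \ref{thm:sk} (a)]
By \cite[Theorem 2.1]{CDF09} we have $c_1\to\theta+\theta^{-1}$ and $c_2\to2$ in probability. By the semicircle law, $S(l)/N\to s_{\rm sc}(l)$ locally uniformly in $l>2$. Since $S$ is decreasing and $s_{\rm sc}$ is continuous at $2$, we may pass to the limit in \eqref{eq:mc}. Substituting $l=w+w^{-1}$ and then $z=\theta+w$ gives
\[
\frac{m_c(C)}N\to\frac2{\theta^2}\max_{1\le w\le\theta}\frac{(\theta-w)(\theta w-1)}{\theta+w}
=\frac2{\theta^2}\max_{\theta+1\le z\le2\theta}\left\{3\theta^2+1-\theta z-\frac{2\theta(\theta^2+1)}z\right\}.
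\]
The maximum is attained at $z=\sqrt{2(\theta^2+1)}$ and equals $(\sqrt2\,\theta-\sqrt{\theta^2+1})^2$. So the limit is $\alpha_c(\theta)$. The formula for $\OPT$ follows from \eqref{eq:value} and $S(c_1)/N\to1/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sk} (b)]
Let $\Delta=c_1-c_2$. We use two known facts about the GOE.

The first is that $N^{2/3}(c_1-2,c_2-2)$ converges in law to $(\chi_1,\chi_2)$ \cite[Theorem 1.1]{RRV11}. The Airy process is simple and has a two-point correlation density, so $\chi_1-\chi_2$ is positive and its law has no atoms.

The second is rigidity \cite[Theorem 2.2]{EYY12}. Let $\gamma_i$ be the point with semicircle mass $i/N$ to its right. Then $\max_i|c_i-\gamma_i|\le N^{-2/3+a}$ w.h.p.\ for every $a>0$.

Fix $b\in(0,1]$ and let $l=c_2+b\Delta$. The terms of $S(l)$ with $i\le N^{1/4}$ contribute at most $N^{1/4}/(b\Delta)=\OP(N^{11/12})$. For $i>N^{1/4}$ the distance $2-\gamma_i$ is at least a constant times $N^{-1/2}$. So rigidity gives $l-c_i=(1+\oP(1))(2-\gamma_i)$ uniformly in these $i$. Hence $S(l)/N\to s_{\rm sc}(2)=1$ in probability.

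Inserting this $l$ in \eqref{eq:mc}, and using the upper bound in \eqref{eq:n}, we get
\[
(1-b-\oP(1))\,N\Delta\le m_c(C)\le(1+\oP(1))\,N\Delta
\]
for every $b\in(0,1)$. Thus $m_c(C)/N^{1/3}$ converges in law to $\chi_1-\chi_2$, and in particular $m_c(C)\to\infty$ in probability. By Theorem \ref{thm:main}, the probability of exactness lies between
\[
\PP\big(m\le(1-\eps)m_c(C)\big)-\eps-o(1)\qquad\text{and}\qquad\PP\big(m<(1+\eps)m_c(C)\big)+\eps+o(1).
\]
Letting $N\to\infty$ and then $\eps\to0$ completes the proof.
\end{proof}

\end{document}
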